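\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[all]{xy}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\mathcal{G}}
\newcommand{\im}{\operatorname{im}}

\title{The characterization of mixed pullbacks of graph algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
In a mixed square of graph algebras, two parallel maps are covariantly induced by path homomorphisms and the other two are contravariantly induced by graph homomorphisms. Hajac and Tobolski found sufficient conditions for such a square to be a pullback when the graph homomorphisms are inclusions and every vertex-simple loop in one of the graphs has an exit. We give necessary and sufficient conditions for arbitrary graphs and arbitrary admissible morphisms. In particular, none of the four algebra homomorphisms needs to be surjective. The conditions are the same for graph C*-algebras and for Leavitt path algebras over any field, and for finite graphs they can be tested in polynomial time. We also prove that no effective criterion exists for general squares: if the sides may be composites of a contravariantly and a covariantly induced map, then the pullback property is undecidable.
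\end{abstract}
\maketitle

\section{Introduction}
\noindent
Morphisms of directed graphs act on graph algebras in two opposite directions. Admissible graph homomorphisms do so contravariantly~\cite{k2,ht-con}, whereas admissible path homomorphisms, which may send an edge to a path of any length, do so covariantly~\cite{cht,ht}. Attaching a cell to a quantum space often requires both kinds of maps and leads to a \emph{mixed square}, with two parallel sides of each kind. The first mixed-pullback theorem, due to Chirvasitu, Hajac and Tobolski~\cite[Theorem~3.4]{cht}, has an acyclicity assumption. The strongest version known to us is that of Hajac and Tobolski~\cite[Theorem~5.2]{ht}, applied to quantum real projective spaces in~\cite{ht,gothe}. It treats inclusions of graphs, requires exits from loops, and gives sufficient conditions only. Necessary and sufficient conditions are known for squares given by four inclusions of relative graphs~\cite{bs} (see also~\cite{ck}), where all maps are surjective and gauge equivariant.

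Our main result (Theorem~\ref{main}) determines exactly which mixed squares are pullbacks. It makes no assumption on the graphs, and none on the morphisms beyond the admissibility needed to define the four algebra homomorphisms. For inclusions, it shows which hypotheses of \cite[Theorem~5.2]{ht} are necessary and what should replace the others (Corollary~\ref{incl}). Beyond inclusions, it covers pullbacks with no surjective side. It also implies that a mixed square is a pullback of graph C*-algebras if and only if it is a pullback of Leavitt path algebras. Chirvasitu~\cite{c} obtained the passage from Leavitt path algebras to C*-algebras for squares with a surjective side and a compact-group symmetry with an AF fixed-point algebra. Neither is needed here.

The two kinds of induction were unified by the relation morphisms of de Castro, D'Andrea and Hajac~\cite{cdh}, so one would like a criterion for all squares of relation morphisms. We prove that an effective one cannot exist. For finite graphs, the pullback property of mixed squares is decidable in polynomial time (Proposition~\ref{poly}), but that of general squares is undecidable (Theorem~\ref{undec}).

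We work with functions on boundary-path groupoids. The groupoid meaning of the induced homomorphisms was explained by de Castro and Meyer~\cite{cm}, and the formulas of Lemmas~\ref{contra}(1) and~\ref{coeff} are concrete instances of that picture. One of our conditions is a synchronization property in the spirit of the theory of prefix codes~\cite{bpr}. Synchronization was used earlier to detect automorphisms of graph algebras~\cite{ajs,jss}.

\section{Preliminaries}

\subsection{Graphs and graph algebras}
We follow the conventions of~\cite{ht}. A graph $E$ has a set $E^0$ of vertices and a set $E^1$ of edges, both of any cardinality, with source and target maps $s,t\colon E^1\to E^0$. A vertex is \emph{regular} if it emits finitely many edges and at least one, and \emph{singular} otherwise. Paths are read from left to right. We write $FP(E)$ for the set of finite paths, vertices included, and $|\alpha|$ for the length of~$\alpha$. A \emph{loop} is a closed path of positive length. The notation $\alpha\preceq x$ means that the finite path $\alpha$ is a prefix of the finite or infinite path~$x$.

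The Leavitt path algebra $L_k(E)$ over a field $k$ is generated by orthogonal idempotents $P_v$, $v\in E^0$, and elements $S_e=P_{s(e)}S_eP_{t(e)}$ and $S_e^*=P_{t(e)}S_e^*P_{s(e)}$, $e\in E^1$, with the relations
\[
S_e^*S_{e'}=\delta_{e,e'}P_{t(e)},\qquad P_v=\sum_{e\in s^{-1}(v)}S_eS_e^*\quad\text{for regular }v.
\]
The graph C*-algebra $C^*(E)$ is the enveloping C*-algebra of~$L_{\mathbb C}(E)$. Throughout, $A$ stands either for $L_k$, with a fixed field~$k$, or for~$C^*$. In the latter case, scalars are complex, and spans and ideals are closed. We put $S_v:=P_v$ and $S_{e_1\ldots e_n}:=S_{e_1}\cdots S_{e_n}$. The \emph{monomials} $S_\alpha S_\beta^*$ with $t(\alpha)=t(\beta)$ span~$A(E)$.

\subsection{Boundary paths}
The set $\partial E$ of \emph{boundary paths} consists of the infinite paths and of the finite paths ending at singular vertices. The boundary-path groupoid is
\[
\G_E:=\{(\alpha x,|\alpha|-|\beta|,\beta x)\mid \alpha,\beta\in FP(E),\ x\in\partial E,\ t(\alpha)=t(\beta)=s(x)\},
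\]
with the product $(x,m,y)(y,n,z)=(x,m+n,z)$. We identify $x\in\partial E$ with $(x,0,x)$, and put
\[
Z(\alpha,\beta):=\{(\alpha x,|\alpha|-|\beta|,\beta x)\mid x\in\partial E,\ s(x)=t(\alpha)\},\qquad Z(\alpha):=Z(\alpha,\alpha).
\]
These sets are non-empty. The sets $Z(\alpha,\beta)\setminus\bigcup_{e\in\Phi}Z(\alpha e,\beta e)$, with $\Phi\subseteq s^{-1}(t(\alpha))$ finite, form a basis of compact open sets for a Hausdorff topology on~$\G_E$.

Sending $S_\alpha S_\beta^*$ to the characteristic function of $Z(\alpha,\beta)$ identifies $L_k(E)$ with the convolution algebra of locally constant compactly supported functions $\G_E\to k$~\cite{rigby}. It also identifies $C^*(E)$ with the reduced C*-algebra of~$\G_E$~\cite{paterson}. (For uncountable graphs, the latter follows from the gauge-invariant uniqueness theorem of~\cite{k1}.) The reduced C*-algebra is the completion of $C_c(\G_E)$ in the norm
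\begin{equation}\label{norm}
\|a\|=\sup_{x\in\partial E}\Big\|\big(a(\gamma\eta^{-1})\big)_{\gamma,\eta\in\G_x}\Big\|,
\end{equation}
where $\G_x$ is the set of triples whose last entry is $x$, and the matrix acts on~$\ell^2(\G_x)$. The evaluations $a\mapsto a(\gamma)$ extend continuously to $C^*(E)$ and embed it linearly in $C_0(\G_E)$ \cite[Proposition~II.4.2]{renault}. Thus, in both cases, we regard elements of $A(E)$ as continuous functions on~$\G_E$, with $k$ discrete in the algebraic case.

\subsection{Two kinds of admissible morphisms}
\begin{definition}[\cite{k2,ht-con}]
A graph homomorphism $\pi\colon F\to E$ is \emph{admissible} if
\begin{enumerate}
\item every vertex of $E$ has finitely many preimages;
\item for every $e\in E^1$ and $u\in\pi^{-1}(t(e))$, exactly one preimage of $e$ ends at~$u$;
\item $\pi$ sends singular vertices to singular vertices.
\end{enumerate}
\end{definition}
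\noindent
Every $\alpha\in FP(E)$ then has a unique lift $\alpha_u$ ending at a given $u\in\pi^{-1}(t(\alpha))$, and $\pi$ induces a graded (respectively, gauge-equivariant) homomorphism
\[
\pi^*\colon A(E)\longrightarrow A(F),\qquad \pi^*(S_\alpha S_\beta^*)=\sum_{u\in\pi^{-1}(t(\alpha))}S_{\alpha_u}S_{\beta_u}^*.
\]
The injective admissible homomorphisms are the admissible inclusions of~\cite{ht}.

\begin{definition}[\cite{ht}]
A \emph{path homomorphism} $f\colon E\to F$ is a map $FP(E)\to FP(F)$ that preserves vertices, sources, targets and concatenation. It is \emph{admissible} if
\begin{enumerate}
\item it is injective on vertices;
\item it is \emph{monotone}: for edges $e$ and $e'$, $f(e)\preceq f(e')$ implies $e=e'$;
\item it is \emph{regular}: $Z(f(v))=\bigcup_{e\in s^{-1}(v)}Z(f(e))$ for every regular vertex~$v$.
\end{enumerate}
\end{definition}
\noindent
These are the morphisms of the category $RMIPG$ of~\cite{ht}, with regularity written as a covering condition (cf.~\cite[Section~3.2]{chlp}). By \cite[Theorem~4.8 and Corollary~4.9]{ht}, they induce homomorphisms
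\[
f_*\colon A(E)\longrightarrow A(F),\qquad f_*(S_\alpha S_\beta^*)=S_{f(\alpha)}S_{f(\beta)}^*.
\]

\section{Kernels and images of induced homomorphisms}

\subsection{Contravariant induction}
Let $\pi\colon F\to E$ be an admissible graph homomorphism. Define
\[
H_\pi:=E^0\setminus\pi(F^0),\qquad
B_\pi:=\{w\in\pi(F^0)\mid w\text{ is singular and all }u\in\pi^{-1}(w)\text{ are regular}\}.
\]
A finite path lifts to $F$ if and only if it ends outside~$H_\pi$. Hence a path that enters $H_\pi$ never leaves it. A vertex $w\in B_\pi$ emits finitely many edges ending outside $H_\pi$, and at least one. Being singular, it must emit infinitely many edges into~$H_\pi$. In other words, $w$ is a \emph{breaking vertex} of~$H_\pi$. If $\pi$ is an inclusion, then $B_\pi$ is the set of all breaking vertices of~$H_\pi$. For a breaking vertex $w$, put
\[
Q_w:=P_w-\sum_{e\in s^{-1}(w),\ t(e)\notin H_\pi}S_eS_e^*.
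\]
Applying $\pi$ edge by edge gives a map $\partial F\to\partial E$ and a homomorphism of groupoids $\G_F\to\G_E$, both denoted again by~$\pi$.

\begin{lemma}\label{contra}
\leavevmode
\begin{enumerate}
\item The map $\pi\colon\G_F\to\G_E$ is continuous and proper, $\pi^*(a)=a\circ\pi$ for all $a\in A(E)$, and
\begin{equation}\label{preim}
\pi^{-1}(Z(\alpha,\beta))=\bigsqcup_{u\in\pi^{-1}(t(\alpha))}Z(\alpha_u,\beta_u).
\end{equation}
\item A boundary path lies outside $\pi(\partial F)$ if and only if it visits $H_\pi$, or is finite and ends in~$B_\pi$.
\item The ideal $\ker\pi^*$ is spanned by the elements $S_\alpha S_\beta^*$ with $t(\alpha)=t(\beta)\in H_\pi$ and the elements $S_\alpha Q_wS_\beta^*$ with $t(\alpha)=t(\beta)=w\in B_\pi$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Take $\gamma=(\mu z,|\mu|-|\nu|,\nu z)$ with $\pi(\gamma)\in Z(\alpha,\beta)$. Moving a prefix of $z$ into $\mu$ and $\nu$, we can assume that $|\mu|\geq|\alpha|$. Then $\pi(\mu)=\alpha\delta$ and $\pi(\nu)=\beta\delta$ for a single path~$\delta$. By the uniqueness of lifts, $\mu$ and $\nu$ end with the same lift of $\delta$, so $\gamma\in Z(\alpha_u,\beta_u)$ for the source $u$ of that lift. The reverse inclusion and the disjointness in \eqref{preim} are clear. Continuity, properness and the formula for $\pi^*$ follow from~\eqref{preim}.

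(2) A finite boundary path lifts to a boundary path exactly when its end has a singular preimage. A path that visits $H_\pi$ has no lift. If an infinite path $x$ avoids $H_\pi$, then the sets $\pi^{-1}(Z(\alpha))$, $\alpha\preceq x$, are nested, compact and non-empty. Their intersection is~$\pi^{-1}(x)$.

(3) Let $I$ be a graded (respectively, gauge-invariant) ideal and $H:=\{v\mid P_v\in I\}$. Then $I$ is spanned by the monomials $S_\alpha S_\beta^*$ with $t(\alpha)\in H$ and the elements $S_\alpha Q_wS_\beta^*$, where $w$ runs through the breaking vertices of $H$ with $Q_w\in I$. See \cite[Sections~2.4 and~2.5]{aasm} and \cite[Section~3]{bhrs}, and \cite{k3} for C*-algebras of uncountable graphs. For $I=\ker\pi^*$ we have $H=H_\pi$, and
\[
\pi^*(Q_w)=\sum_{u\in\pi^{-1}(w)}\Big(P_u-\sum_{e\in s^{-1}(u)}S_eS_e^*\Big)
\]
vanishes if and only if all $u\in\pi^{-1}(w)$ are regular.
\end{proof}

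The next result takes the place of the surjectivity of~$\pi^*$.

\begin{proposition}\label{image}
An element $a\in A(F)$ belongs to the image of $\pi^*$ if and only if it is constant on every fibre of $\pi\colon\G_F\to\G_E$.
\end{proposition}
\begin{proof}
Necessity follows from Lemma~\ref{contra}(1). Conversely, let $a$ be constant on fibres, and assume first that it has compact support. Being continuous and proper, $\pi$ is a quotient map onto the closed set~$\pi(\G_F)$. Hence $a=b\circ\pi$ for a continuous compactly supported function $b$ on this set. We can extend $b$ to a continuous compactly supported function on~$\G_E$. In the C*-case this is the Tietze theorem. In the algebraic case it holds because every compact open subset of $\pi(\G_F)$ is the trace of a compact open subset of~$\G_E$. The extension lies in $A(E)$, so $a\in\im\pi^*$. This settles the case $A=L_k$.

Now let $A=C^*$. The $n$-th Fourier coefficient of $a$ for the gauge action is the restriction of $a$ to the triples with middle entry~$n$, so it is again constant on fibres. As $\im\pi^*$ is closed, Fej\'er's theorem allows us to assume that $a$ is homogeneous of degree~$n$.

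For a finite subgraph $\Gamma\subseteq E$ and $N\in\mathbb N$, let $K$ be the union of the sets $Z(\alpha,\beta)$, where $\alpha,\beta\in FP(\Gamma)$, $|\alpha|-|\beta|=n$ and $|\beta|\leq N$. If $(\alpha_j,\beta_j)$, $j=1,2,3$, are three such pairs, then
\[
(S_{\alpha_1}S_{\beta_1}^*)(S_{\alpha_2}S_{\beta_2}^*)^*(S_{\alpha_3}S_{\beta_3}^*)
\]
is either zero or a monomial $S_\alpha S_\beta^*$ of degree $n$ with $\alpha,\beta\in FP(\Gamma)$ and $|\beta|=\max_j|\beta_j|$. Hence $KK^{-1}K\subseteq K$. The compact open set $\widetilde K:=\pi^{-1}(K)$ inherits this property. Consequently, for each $x\in\partial F$, the set $\{(\gamma,\eta)\in\G_x\times\G_x\mid\gamma\eta^{-1}\in\widetilde K\}$ is a union of rectangles $X_j\times Y_j$, with the $X_j$ pairwise disjoint and the $Y_j$ pairwise disjoint. Keeping only these blocks of a matrix does not increase its norm. By~\eqref{norm}, pointwise multiplication by the characteristic function of $\widetilde K$ is therefore a contraction $M_K$ of~$C^*(F)$.

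The element $M_K(a)$ is compactly supported and constant on fibres, so it lies in~$\im\pi^*$. Given $\varepsilon>0$, choose a finite linear combination $c$ of monomials of degree $n$ with $\|a-c\|<\varepsilon$. For $\Gamma$ and $N$ large enough, $M_K(c)=c$, so $\|a-M_K(a)\|<2\varepsilon$. Thus $a\in\im\pi^*$.
\end{proof}

\subsection{Covariant induction}
Let $f\colon E\to F$ be an admissible path homomorphism. An edge $e$ is \emph{collapsed} by $f$ if $f(e)$ is a vertex. In this case, $s(e)=t(e)$ by injectivity on vertices, and $e$ is the only edge emitted by $s(e)$ by monotonicity. In particular, a boundary path containing $e$ has the form~$\alpha e^\infty$.

The \emph{residual set} of $v\in E^0$ is the compact set
\[
R_f(v):=Z(f(v))\setminus\bigcup_{e\in s^{-1}(v)}Z(f(e)).
\]
It is empty if $v$ is regular. It is non-empty if $v$ is singular, because the non-empty compact set $Z(f(v))$ cannot be partitioned into zero or infinitely many non-empty open sets.

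\begin{lemma}\label{decode}
For every $y\in\partial F$ starting in $f(E^0)$, there is a unique $\rho_f(y)\in\partial E$ such that
\[
\alpha\preceq\rho_f(y)\iff f(\alpha)\preceq y\qquad\text{for all }\alpha\in FP(E).
\]
The map $\rho_f$ is onto $\partial E$ and satisfies $\rho_f(f(\alpha)y)=\alpha\rho_f(y)$. Moreover, $\rho_f^{-1}(v)=R_f(v)$ for singular $v$, and $\rho_f(f(x))=x$ for every infinite path $x$ without collapsed edges.
\end{lemma}
\begin{proof}
Let $s(y)=f(v)$. At most one edge $e$ satisfies $f(e)\preceq y$, and such an edge starts at~$v$. If it exists, remove $f(e)$ from $y$ and repeat. This procedure either produces an infinite path or stops at a vertex with a non-empty residual set, which is singular. The resulting boundary path is $\rho_f(y)$, and the stated formulas follow from the construction. If $x$ is finite, then $\rho_f^{-1}(x)=f(x)R_f(t(x))$. If $x$ is infinite, then $\rho_f^{-1}(x)=\bigcap_{\alpha\preceq x}Z(f(\alpha))$. Both sets are non-empty.
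\end{proof}

\begin{lemma}\label{coeff}
Let $a\in A(E)$.
\begin{enumerate}
\item The function $f_*(a)$ vanishes outside the union of all the sets $Z(f(\alpha),f(\beta))$.
\item If $x=\rho_f(y)$ contains no collapsed edge and $t(\alpha)=t(\beta)=s(x)$, then
\begin{equation}\label{formula}
f_*(a)\big(f(\alpha)y,\,|f(\alpha)|-|f(\beta)|,\,f(\beta)y\big)=a\big(\alpha x,\,|\alpha|-|\beta|,\,\beta x\big).
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
By linearity and continuity, we can take $a=S_\mu S_\nu^*$. Then (1) is clear. By Lemma~\ref{decode}, both sides of \eqref{formula} vanish unless $\mu\preceq\alpha x$ and $\nu\preceq\beta x$. If $x=\delta x'$ and $y=f(\delta)y'$, then replacing $(\alpha,\beta,y)$ by $(\alpha\delta,\beta\delta,y')$ changes neither argument. So we can assume that $\alpha=\mu\alpha'$ and $\beta=\nu\beta'$. The right-hand side then equals $1$ if $\alpha'=\beta'$, and $0$ otherwise. The left-hand side equals $1$ if $f(\alpha')=f(\beta')$, and $0$ otherwise.

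Suppose that $f(\alpha')=f(\beta')$. Then $\alpha'$ and $\beta'$ are prefixes of $\rho_f(f(\alpha')y)$, so one extends the other by collapsed edges. Neither of them contains a collapsed edge $e$, since this would force $x=e^\infty$. Hence $\alpha'=\beta'$.
\end{proof}

\section{Mixed-pullback theorem}
\noindent
In \cite[Theorem~5.2]{ht}, the contravariant sides of the square come from inclusions, and one covariant side is a restriction of the other. Here we take any four graphs, any admissible graph homomorphisms $\pi_i\colon F_i\to E_i$, $i=1,2$, and any admissible path homomorphisms $f\colon E_1\to E_2$ and $g\colon F_1\to F_2$. They induce the \emph{mixed square}
\begin{equation}\label{square}
\begin{gathered}
\xymatrix{
& A(E_1)\ar[dl]_{\pi_1^*}\ar[dr]^{f_*} &\\
A(F_1)\ar[dr]_{g_*} & & A(E_2)\ar[dl]^{\pi_2^*}\\
& A(F_2) &
}
\end{gathered}
\end{equation}
which we do not assume to commute. We abbreviate $H_i:=H_{\pi_i}$ and $B_i:=B_{\pi_i}$.

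\begin{definition}
Singular vertices $u$ and $u'$ of $F_1$ are \emph{linked} if $\pi_2(R_g(u))\cap\pi_2(R_g(u'))\neq\emptyset$.
\end{definition}

\begin{theorem}\label{main}
The mixed square \eqref{square} is a commutative pullback diagram if and only if the following conditions hold:
\begin{enumerate}
\item[\rm(M1)] $\pi_2\circ g=f\circ\pi_1$ and $\pi_2^{-1}(f(E_1^0))\subseteq g(F_1^0)$.
\item[\rm(M2)] Every edge collapsed by $f$ has exactly one preimage under~$\pi_1$.
\item[\rm(M3)] For every finite path $p$ ending in $H_2$ and every boundary path $y$ starting at $t(p)$, there is a finite prefix $q$ of $y$ such that both $q$ and $pq$ are in the image of~$f$.
\item[\rm(M4)] Every finite path ending in $B_2$ is the image under $f$ of a path ending in~$B_1$.
\item[\rm(M5)] Any two singular vertices of $F_1$ with the same image under $\pi_1$ are joined by a finite chain of singular vertices in which consecutive vertices are linked.
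\end{enumerate}
In particular, a mixed square is a pullback of graph C*-algebras if and only if it is a pullback of Leavitt path algebras over some, equivalently every, field.
\end{theorem}
\begin{proof}
\emph{Step 1: the square commutes if and only if {\rm(M1)} holds.}
For $\alpha\in FP(E_1)$ ending at~$v$,
\[
g_*\pi_1^*(S_\alpha)=\sum_{u\in\pi_1^{-1}(v)}S_{g(\alpha_u)},\qquad
\pi_2^*f_*(S_\alpha)=\sum_{u'\in\pi_2^{-1}(f(v))}S_{f(\alpha)_{u'}}.
\]
Within each sum, the paths have distinct ends. The functions $S_p$, $p\in FP(F_2)$, have disjoint non-empty supports. Therefore, if the square commutes, the two sums run over the same set of paths. Every finite path in $F_1$ is of the form $\alpha_u$, so $\pi_2\circ g=f\circ\pi_1$. Taking $\alpha=v$ gives the rest of~(M1).

Conversely, (M1) and the injectivity of $f$ and $g$ on vertices imply that $g$ maps $\pi_1^{-1}(v)$ bijectively onto $\pi_2^{-1}(f(v))$. The uniqueness of lifts then gives $g(\alpha_u)=f(\alpha)_{g(u)}$, so the two composites agree on all monomials.

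From now on, we assume (M1). It has three immediate consequences. A vertex $v$ is in $H_1$ if and only if $f(v)\in H_2$. An edge $e$ of $F_1$ is collapsed by $g$ if and only if $\pi_1(e)$ is collapsed by~$f$. Linked vertices have the same image under~$\pi_1$.

A commutative square \eqref{square} is a pullback if and only if
\begin{enumerate}
\item[(a)] $\ker f_*\cap\ker\pi_1^*=0$,
\item[(b)] $\ker\pi_2^*\subseteq f_*(\ker\pi_1^*)$,
\item[(c)] $g_*^{-1}(\im\pi_2^*)\subseteq\im\pi_1^*$.
\end{enumerate}
This is a standard diagram chase (see \cite[Proposition~3.1]{pedersen} and \cite[Lemma~3.1]{hkt}). We translate the three conditions one at a time.

\smallskip
\emph{Step 2: {\rm(a)} holds if and only if every edge collapsed by $f$ has at least one preimage.}
If a collapsed edge $e$ has no preimage, then $t(e)\in H_1$, and $P_{t(e)}-S_e$ is a non-zero element of both kernels.

Conversely, assume that all collapsed edges have preimages. Let $a\in\ker f_*\cap\ker\pi_1^*$ and $\gamma=(\alpha x,|\alpha|-|\beta|,\beta x)\in\G_{E_1}$. If $x$ has no collapsed edge, then $a(\gamma)=0$ by \eqref{formula} and the surjectivity of~$\rho_f$. Otherwise, we can take $x=e^\infty$ with $e$ collapsed. A preimage $\tilde e$ of $e$ is collapsed by $g$, so $x=\pi_1(\tilde e^\infty)$. Lifting $\alpha$ and $\beta$ shows that $\gamma\in\pi_1(\G_{F_1})$, whence $a(\gamma)=0$ by Lemma~\ref{contra}(1). Thus $a=0$.

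\smallskip
\emph{Step 3: {\rm(b)} implies {\rm(M3)} and {\rm(M4)}.}
Let $p$ and $y$ be as in~(M3). The element $S_p\in\ker\pi_2^*$ has value $1$ at $(py,|p|,y)$. By (b) and Lemma~\ref{coeff}(1), this triple belongs to some $Z(f(\alpha),f(\beta))$. Then $q:=f(\beta)$ is a prefix of $y$ and $pq=f(\alpha)$. This proves~(M3).

Next, let $p$ end at $w\in B_2$. The element $S_pQ_w\in\ker\pi_2^*$ has value $1$ at $(p,|p|,w)$, so this triple also belongs to some $Z(f(\alpha),f(\beta))$. This forces $f(\beta)=w$ and $f(\alpha)=p$. Put $u:=t(\alpha)$, so that $f(u)=w$ and $u\notin H_1$. If $u$ emitted a collapsed edge, then no path of positive length starting at $w$ would be in the image of~$f$. This would contradict (M3) for an edge from $w$ into~$H_2$. Hence $\rho_f(w)=u$, and in particular $u$ is singular. Write $Q_w=f_*(a)$ with $a\in\ker\pi_1^*$. By~\eqref{formula}, $a(u)=Q_w(w)=1$, so $u\notin\pi_1(\partial F_1)$. Lemma~\ref{contra}(2) now gives $u\in B_1$, which proves~(M4).

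\smallskip
\emph{Step 4: {\rm(M3)} and {\rm(M4)} imply {\rm(b)}.}
The subalgebra $f_*(\ker\pi_1^*)$ is closed in the C*-case, so it suffices to show that it contains the spanning elements of Lemma~\ref{contra}(3). Let $J$ be the ideal generated by the elements $P_v$, $v\in H_2$. It is spanned by the elements of the first type.

Take a path $p$ ending in~$H_2$. Among the paths $q$ starting at $t(p)$ such that $q$ and $pq$ are in the image of $f$, let $C$ be the set of those that are minimal for~$\preceq$. By (M3), the sets $Z(q)$, $q\in C$, partition the compact set $Z(t(p))$, so $C$ is finite. Write $pq=f(\alpha_q)$ and $q=f(\beta_q)$. Since $t(q)\in H_2$, we have $t(\alpha_q)=t(\beta_q)\in H_1$. Therefore,
\[
S_p=\sum_{q\in C}S_{pq}S_q^*=f_*\Big(\sum_{q\in C}S_{\alpha_q}S_{\beta_q}^*\Big)\in f_*(\ker\pi_1^*).
\]
The same holds for $S_p^*$, so $J\subseteq f_*(\ker\pi_1^*)$.

Now let $w\in B_2$. By (M4), $w=f(u)$ for some $u\in B_1$. The elements $Q_w$ and $f_*(Q_u)$ of $\ker\pi_2^*$ are characteristic functions of compact open sets $W,W'\subseteq Z(w)$, respectively. Both sets are disjoint from $\pi_2(\partial F_2)$. Both contain $w$, because the infinite emitter $u$ emits no collapsed edge.

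We claim that every $y$ in the symmetric difference of $W$ and $W'$ visits~$H_2$. If not, then by Lemma~\ref{contra}(2), $y$ is a finite path ending in~$B_2$, and it has positive length because $y\neq w$. Its first edge ends outside $H_2$, so $y\notin W$. By (M4), $y=f(\alpha)$ for a path $\alpha$ of positive length from $u$ to~$B_1$. The first edge of $\alpha$ ends outside $H_1$, so $y\notin W'$. This contradiction proves the claim.

By compactness, the symmetric difference is covered by finitely many disjoint sets $Z(p_j)$ with $t(p_j)\in H_2$. Hence $d:=Q_w-f_*(Q_u)$ satisfies $d=\sum_jS_{p_j}S_{p_j}^*d\in J$. Finally, by (M4), any two paths ending at $w$ have the form $f(\alpha)$ and $f(\beta)$ with $t(\alpha)=t(\beta)=u$, and
\[
S_{f(\alpha)}Q_wS_{f(\beta)}^*\in f_*(S_\alpha Q_uS_\beta^*)+J\subseteq f_*(\ker\pi_1^*).
\]

\smallskip
\emph{Step 5: if {\rm(M5)} holds and every edge collapsed by $f$ has at most one preimage, then {\rm(c)} holds.}
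Let $g_*(a)\in\im\pi_2^*$. By Proposition~\ref{image}, we must show that $a(\eta)=a(\eta')$ whenever
\[
\pi_1(\eta)=\pi_1(\eta')=(\alpha z,n,\beta z),\qquad n=|\alpha|-|\beta|.
\]
Lengthening $\alpha$ and $\beta$, we can assume that $z$ is a singular vertex, or an infinite path without collapsed edges, or $e^\infty$ with $e$ collapsed. For a boundary path $x\in\pi_1^{-1}(z)$ with source $u$, put $\eta_x:=(\alpha_ux,n,\beta_ux)$. By~\eqref{preim}, $\eta=\eta_x$ and $\eta'=\eta_{x'}$ for some $x,x'\in\pi_1^{-1}(z)$.

If $z=e^\infty$ with $e$ collapsed, then $x=x'$ by assumption, and we are done. In the other two cases, no lift of $z$ contains an edge collapsed by~$g$. For such a lift $x$, with source $u$, and any $y\in\rho_g^{-1}(x)$, the formula \eqref{formula} gives
\[
a(\eta_x)=g_*(a)\big(g(\alpha_u)y,\,m,\,g(\beta_u)y\big),\qquad m:=|f(\alpha)|-|f(\beta)|.
\]
The map $\pi_2$ sends the triple on the right to $(f(\alpha)\pi_2(y),m,f(\beta)\pi_2(y))$. Since $g_*(a)$ is constant on the fibres of $\pi_2$, we conclude that
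\begin{equation}\label{link}
\pi_2(\rho_g^{-1}(x))\cap\pi_2(\rho_g^{-1}(x'))\neq\emptyset\quad\Longrightarrow\quad a(\eta_x)=a(\eta_{x'}).
\end{equation}
If $z$ is infinite, this intersection contains $\pi_2(g(x))=f(z)=\pi_2(g(x'))$. If $z$ is a vertex, then $x$ and $x'$ are singular vertices, and the hypothesis of \eqref{link} says that they are linked. Applying \eqref{link} along a chain provided by (M5), all of whose members lie over $z$, yields $a(\eta)=a(\eta')$.

\smallskip
\emph{Step 6: the converse of Step 5.}
Suppose that a collapsed edge has two preimages $e\neq e'$. They are collapsed by $g$ and have different ends. The element $P_{t(e)}-S_e\in\ker g_*$ has value $1$ at $e^\infty$ and value $0$ at $(e')^\infty$. These two paths have the same image under $\pi_1$, so the element is not in $\im\pi_1^*$, and (c) fails.

Suppose now that (M5) fails for singular vertices $u_0,u_1\in\pi_1^{-1}(v)$. Let $V_0$ be the set of singular vertices joined to $u_0$ by chains of linked vertices, and let $V_1:=\pi_1^{-1}(v)\setminus V_0$. For a finite set $\Phi\subseteq s^{-1}(v)$ and $j=0,1$, define
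\[
c_\Phi:=P_v-\sum_{e\in\Phi}S_eS_e^*,\qquad a_\Phi^j:=\sum_{u\in V_j}P_u\,\pi_1^*(c_\Phi).
\]
Then $g_*(a_\Phi^j)$ is the characteristic function of a compact open set $W_\Phi^j\subseteq\partial F_2$. As $\Phi$ grows, $W_\Phi^j$ decreases to $\bigcup_{u\in V_j}R_g(u)$. Residual sets of regular vertices are empty, and no vertex of $V_0$ is linked to a singular vertex of~$V_1$. Hence the downward directed family of compact sets
\[
\{(y,y')\in W_\Phi^0\times W_\Phi^1\mid\pi_2(y)=\pi_2(y')\}
\]
has empty intersection. So we can fix $\Phi$ with $\pi_2(W_\Phi^0)\cap\pi_2(W_\Phi^1)=\emptyset$.

The set $W_\Phi^0\cup W_\Phi^1$ is the support of $g_*\pi_1^*(c_\Phi)=\pi_2^*f_*(c_\Phi)$, so it is a union of fibres of $\pi_2\colon\G_{F_2}\to\G_{E_2}$. By the choice of $\Phi$, so is~$W_\Phi^0$. Proposition~\ref{image} gives $g_*(a_\Phi^0)\in\im\pi_2^*$. However, $a_\Phi^0(u_0)=1$ and $a_\Phi^0(u_1)=0$, so $a_\Phi^0\notin\im\pi_1^*$, and (c) fails.

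\smallskip
Steps 2--6 show that, under (M1), the conditions (a)--(c) together are equivalent to (M2)--(M5). None of (M1)--(M5) depends on the choice of~$A$.
\end{proof}

For inclusions, (M5) is automatic, and we obtain:

\begin{corollary}\label{incl}
Let $F_i\subseteq E_i$, $i=1,2$, be admissible inclusions, and let $f\colon E_1\to E_2$ be an admissible path homomorphism that restricts to an admissible path homomorphism $g\colon F_1\to F_2$. Then \eqref{square} is a commutative pullback diagram if and only if every vertex that $f$ maps into $F_2^0$ lies in $F_1^0$, every edge collapsed by $f$ lies in~$F_1^1$, and {\rm(M3)} and {\rm(M4)} hold.
\end{corollary}

\begin{remark}
In the setting of Corollary~\ref{incl}, \cite[Theorem~5.2]{ht} makes the following assumptions:
\begin{enumerate}
\item only vertices of $F_1$ are mapped into $F_2^0$;
\item only vertices of $B_1$ are mapped into $B_2$, and all paths ending in $B_2$ are in the image of~$f$;
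\item all paths ending in $H_2$ are in the image of~$f$;
\item every vertex-simple loop of $E_1$ has an exit;
\item $g$ sends the edges starting in $B_1$ to edges.
\end{enumerate}
Assumption (1) is the first condition of the corollary, and (2) amounts to~(M4), so both are necessary. Assumption (3) gives (M3) with $q=t(p)$. Assumption (4) rules out collapsed edges, since a collapsed edge is a loop without an exit. Thus we recover \cite[Theorem~5.2]{ht} without using~(5). The next two examples show that none of (3)--(5) is necessary.
\end{remark}

\begin{example}
Let $E_2$ have two vertices $v$ and $w$, an edge $e$ from $v$ to $v$, an edge $l$ from $w$ to $w$, and an edge $x$ from $v$ to~$w$. Let $E_1$ be obtained by replacing $x$ with $n\geq1$ parallel edges $x_0,\ldots,x_{n-1}$. Then $C^*(E_2)$ is the C*-algebra of the quantum sphere $S^3_q$~\cite{hs02}, and $C^*(E_1)$ is that of the quantum lens space $L_q(n;1,1)$~\cite{hs03}. For any non-negative integers $m_0,\ldots,m_{n-1}$, the formulas
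\[
f(e):=e^n,\qquad f(l):=l,\qquad f(x_j):=e^jxl^{m_j}
\]
define an admissible path homomorphism. Let $F_1$ and $F_2$ consist of $v$ and~$e$. Then $H_2=\{w\}$ and $B_2=\emptyset$, and (M3) holds with the prefix $l^m$ of $l^\infty$, where $m:=\max_jm_j$. Hence
\[
C(L_q(n;1,1))\cong C(S^1)\times_{C(S^1)}C(S^3_q),
\]
where $C(S^1)\to C(S^1)$ is induced by the $n$-fold covering. The loop $l$ has no exit. If $m_0>0$, then the path $x$, which ends in $H_2$, is not in the image of~$f$.
\end{example}

\begin{example}
Let $E_1$ consist of a vertex $w$ emitting infinitely many edges to a sink $h$ and one edge $e$ to another sink. Let $E_2$ be obtained by subdividing $e$, let $f$ be the obvious path homomorphism, and let $F_i$ be obtained from $E_i$ by deleting $h$ and the edges ending there. Then $B_1=B_2=\{w\}$, and Corollary~\ref{incl} gives a pullback, although $|g(e)|=2$.
\end{example}

We end this section with squares that do not come from inclusions.

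\begin{example}
Let $E_2$ have one vertex and two edges $a$ and $b$, and let $E_1$ have one vertex and three edges, which $f$ sends to $a$, $ba$ and~$bb$. Let $F_2$ be the double cover of $E_2$ with vertices $0$ and $1$ in which the lifts of $a$ fix the vertices and the lifts of $b$ interchange them. Let $F_1$ have the same vertices as $F_2$ and, as edges, the six lifts of $a$, $ba$ and~$bb$. With the obvious $\pi_1$ and $g$, the condition (M1) holds and (M2)--(M5) are void. So we obtain a pullback involving the Cuntz algebras:
\[
\mathcal O_3\cong C^*(F_1)\times_{C^*(F_2)}\mathcal O_2.
\]
No side of this square is surjective. Indeed, $P_0$ is not in the image of $\pi_1^*$ or $\pi_2^*$ by Proposition~\ref{image}. By Lemma~\ref{coeff}(1), the image of $f_*$ vanishes at $(b^\infty,1,b^\infty)$, and the image of $g_*$ vanishes at the lifts of this triple.

Now remove all edges from $E_1$ and~$F_1$. The vertices $0$ and $1$ become singular. They are linked because $a^\infty$ has lifts starting at both, so the square is still a pullback. Finally, change $F_2$ so that both lifts of $a$ start at $0$ and both lifts of $b$ start at~$1$. Then (M1)--(M4) hold but (M5) fails, so the square is no longer a pullback.
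\end{example}

\section{Deciding the pullback property}

\subsection{Mixed squares}
The conditions (M3) and (M5) involve infinitely many paths even when the graphs are finite. Nevertheless, they are easy to test. We specify a morphism of finite graphs by listing the images of all vertices and edges, with paths written out in full.

\begin{proposition}\label{poly}
Whether a mixed square given by finite graphs is a commutative pullback diagram can be decided in polynomial time.
\end{proposition}
\begin{proof}
The conditions (M1) and (M2) are checked on vertices and edges, and (M4) is void. Singular vertices are sinks, so $R_g(u)=Z(g(u))$ for every singular~$u$. Form the graph whose vertices and edges are the pairs of vertices and the pairs of edges of $F_2$ with equal images under~$\pi_2$. Two sinks $u$ and $u'$ are linked if and only if $(g(u),g(u'))$ is a vertex of this graph from which one can reach a loop or a pair of sinks of~$F_2$. This decides~(M5).

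For (M3), let $T$ consist of the vertices in $f(E_1^0)$ and the proper prefixes of the paths $f(e)$, $e\in E_1^1$. Define $\tau\colon FP(E_2)\to T\sqcup\{\bot\}$ recursively. For a vertex $v$, put $\tau(v):=v$ if $v\in T$, and $\tau(v):=\bot$ otherwise. For a path $p$ followed by an edge $x$, put
\[
\tau(px):=\begin{cases}
t(x)&\text{if }\tau(p)\neq\bot\text{ and }\tau(p)x\in f(E_1^1),\\
\tau(p)x&\text{if }\tau(p)\neq\bot\text{ and }\tau(p)x\in T,\\
\bot&\text{otherwise.}
\end{cases}
\]
By monotonicity, the first two cases exclude each other, and $\tau(p)$ is a vertex if and only if $p$ is in the image of~$f$.

The triples $(t(q),\tau(pq),\tau(q))$ with $t(p)=s(q)\in H_2$ are the vertices of a graph of polynomial size, whose edges correspond to appending an edge to~$q$. Call a triple \emph{initial} if it arises from $q=t(p)$. The initial triples can be listed by a search through the pairs $(t(p),\tau(p))$. Delete all triples whose last two entries are both vertices. Then (M3) fails if and only if, in the remaining graph, one can get from an initial triple to a loop or to a triple whose first entry is a sink of~$E_2$. This is again a reachability problem.
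\end{proof}

\subsection{General squares}
Call a homomorphism $A(E)\to A(F)$ \emph{composite} if it is given as $\vartheta_*\circ\varphi^*$, where $\varphi\colon D\to E$ is an admissible graph homomorphism and $\vartheta\colon D\to F$ is an admissible path homomorphism. Composite homomorphisms include both kinds of induced maps, and they are induced by admissible relation morphisms in the sense of~\cite{cdh}. The following result shows that Theorem~\ref{main} has no effective extension to this class.

\begin{theorem}\label{undec}
For each choice of $A$, there is no algorithm deciding whether a commutative square of composite homomorphisms, given by finite graphs, is a pullback diagram.
\end{theorem}
\begin{proof}
An instance of Post's correspondence problem consists of non-empty words $\mathsf a_i$ and $\mathsf b_i$ over a finite alphabet $\Delta$, indexed by a non-empty finite set. A solution is a non-empty sequence $\mathbf i=i_1\ldots i_n$ such that the words $\mathsf a_{\mathbf i}:=\mathsf a_{i_1}\cdots\mathsf a_{i_n}$ and $\mathsf b_{\mathbf i}:=\mathsf b_{i_1}\cdots\mathsf b_{i_n}$ coincide. The existence of a solution is undecidable~\cite{post}. From an instance, we will construct a square that is a pullback if and only if there is no solution.

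\smallskip
\emph{Step 1: two binary counters.}
Let $\Sigma$ be the set of triples $(i,\xi,\zeta)$, where $\xi$ and $\zeta$ are binary strings of lengths $|\mathsf a_i|$ and~$|\mathsf b_i|$. A non-empty word $\omega$ over $\Sigma$ is the same as a sequence $\mathbf i$ together with a binary digit under each letter of $\mathsf a_{\mathbf i}$ and of~$\mathsf b_{\mathbf i}$. Read the two strings of digits, least significant digit first, as residues $m$ modulo $2^{|\mathsf a_{\mathbf i}|}$ and $m'$ modulo~$2^{|\mathsf b_{\mathbf i}|}$. Let $\theta(\omega)$ be obtained by adding $1$ to both. Thus $\theta$ permutes the words of each length. Let $c(\omega)\in(\Delta\sqcup\{*\})^2$ record, for each of the two strings, the letter above its first zero, or $*$ if it has no zero. Call $\omega$ \emph{accepted} if the two entries of $c(\omega)$ agree.

We claim that a solution exists if and only if some $\theta$-orbit consists of accepted words. If $\mathbf i$ is a solution, take the orbit with $m=m'$. Conversely, along an orbit of accepted words, $m=-1$ exactly when $m'=-1$. These two events recur with periods $2^{|\mathsf a_{\mathbf i}|}$ and $2^{|\mathsf b_{\mathbf i}|}$, so $|\mathsf a_{\mathbf i}|=|\mathsf b_{\mathbf i}|$ and $m=m'$ throughout the orbit. When $m=2^{j-1}-1$, the first zeros are in position $j$, so the $j$-th letters of $\mathsf a_{\mathbf i}$ and $\mathsf b_{\mathbf i}$ agree. As this holds for every $j$, the sequence $\mathbf i$ is a solution.

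Both $c$ and $\theta$ are computed by an automaton with the set of states $\mathcal R:=(\Delta\sqcup\{*\})^2\sqcup\{r_0\}$. The initial state $r_0$ is the value of $c$ on the empty word, and it behaves as $(*,*)$ in the following rules. For $r\in\mathcal R$ and $x\in\Sigma$, let $\delta(r,x)$ be obtained from $r$ by replacing each entry $*$ with the corresponding entry of~$c(x)$. Let $\lambda_r$ be the permutation of $\Sigma$ that adds $1$, discarding any overflow, to each string whose entry in $r$ is~$*$. Then
\[
c(\omega x)=\delta(c(\omega),x),\qquad\theta(\omega x)=\theta(\omega)\lambda_{c(\omega)}(x).
\]
The \emph{accepting} states are the pairs with equal entries. The state $r_0$ is not accepting.

\smallskip
\emph{Step 2: the graphs.}
Let $E$ have the vertex set $\mathcal R\sqcup\{o,z\}$, where $o$ and $z$ are sinks. Each $r\in\mathcal R$ emits an edge $e_{r,x}$ to $\delta(r,x)$ for every $x\in\Sigma$. It emits one more edge $e_r$, which ends at $o$ if $r$ is accepting, and at $z$ otherwise. Deleting $o$ and the edges ending there gives an admissible inclusion $\iota\colon E'\to E$.

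Put $N:=2|\mathcal R|$. Let $G$ consist of the chain
\[
1\longrightarrow2\longrightarrow\cdots\longrightarrow N\longrightarrow z\longrightarrow o
\]
together with an edge $x$ from $N$ to $1$ for every $x\in\Sigma$. Write $[j,j']$ for the segment of the chain from $j$ to~$j'$. We store the state of the automaton as a position on the chain, which adapts a device from formal language theory (cf.~\cite{ll}). Choose injections $\mu,\nu\colon\mathcal R\to\{1,\ldots,N\}$ such that $\mu(r)=\nu(r')$ if and only if $r=r'=r_0$. Define path homomorphisms $f,g\colon E\to G$, both fixing $o$ and $z$, by
\begin{align*}
f(r)&:=\mu(r),& f(e_{r,x})&:=[\mu(r),N]\,x\,[1,\mu(\delta(r,x))],& f(e_r)&:=[\mu(r),t(e_r)],\\
g(r)&:=\nu(r),& g(e_{r,x})&:=[\nu(r),N]\,\lambda_r(x)\,[1,\nu(\delta(r,x))],& g(e_r)&:=[\nu(r),t(e_r)].
\end{align*}
The only vertex of $G$ that emits more than one edge is~$N$. For a fixed $r$, the image of each edge emitted by $r$ leaves $N$ exactly once, and each edge emitted by $N$ is used by exactly one of these images. Hence $f$ and $g$ are admissible. They collapse no edges, so they are injective on paths.

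\smallskip
\emph{Step 3: the square.}
Let $\{o\}$ denote the graph with one vertex and no edges. Consider the commutative square
\begin{equation}\label{bad}
\begin{gathered}
\xymatrix{
& A(\{o\})\ar[dl]\ar[dr] &\\
A(E)\ar[dr]_{(f_*,\,g_*,\,\iota^*)\quad} & & A(G)\ar[dl]^{\quad b\mapsto(b,b,0)}\\
& A(G\sqcup G\sqcup E') &
}
\end{gathered}
\end{equation}
whose upper maps send $1$ to~$P_o$. The upper maps are covariantly induced. The lower left map is composite through the fold $E\sqcup E\sqcup E'\to E$ and $f\sqcup g\sqcup\mathrm{id}$. The lower right map is composite through the fold $G\sqcup G\to G$ and the inclusion $G\sqcup G\to G\sqcup G\sqcup E'$. The square is a pullback if and only if
\[
\mathcal P:=\{a\in\ker\iota^*\mid f_*(a)=g_*(a)\}
\]
consists of the scalar multiples of~$P_o$.

Let $\Lambda$ be the set of paths in $E$ ending at~$o$. By Lemma~\ref{contra}(3), $\ker\iota^*$ is spanned by the matrix units $S_\alpha S_\beta^*$, $\alpha,\beta\in\Lambda$. So its elements are finitely supported matrices or, in the C*-case, compact operators on~$\ell^2(\Lambda)$. In either case, a given non-zero scalar occurs at only finitely many positions of such a matrix. Since $o$ is also a sink of $G$, the elements $f_*(a)$ and $g_*(a)$ are matrices indexed by the paths of $G$ ending at~$o$. They are obtained by moving the entry of $a$ at $(\alpha,\beta)$ to $(f(\alpha),f(\beta))$ and to $(g(\alpha),g(\beta))$, respectively.

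Suppose that $a\in\mathcal P$ has a non-zero entry at a position other than~$(o,o)$. The positions at which this scalar occurs form a finite set with the same image under $f\times f$ and $g\times g$. Projecting onto a suitable coordinate and discarding $o$, we obtain
\begin{equation}\label{omega}
\text{a non-empty finite set }\Omega\subseteq\Lambda\setminus\{o\}\text{ with }f(\Omega)=g(\Omega).
\end{equation}
Conversely, any such $\Omega$ gives the element $\sum_{\alpha\in\Omega}S_\alpha S_\alpha^*$ of $\mathcal P$, which is not a multiple of~$P_o$.

By the choice of $\mu$ and $\nu$, all paths in a set \eqref{omega} start at~$r_0$. The paths from $r_0$ to $o$ are in a bijection $\omega\mapsto\alpha_\omega$ with the accepted words, and $f(\alpha_\omega)=g(\alpha_{\omega'})$ if and only if $\omega=\theta(\omega')$. Hence a set \eqref{omega} exists if and only if some $\theta$-orbit consists of accepted words. By Step~1, the square \eqref{bad} is a pullback if and only if the instance has no solution.
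\end{proof}

\end{document}
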